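\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Tracial Rank and Inductive Limits of Type I $C^*$-algebras with Hausdorff Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tracial rank of a unital separable simple \CA\ is $0$, $1$ or $\infty$. Neither amenability nor the Universal Coefficient Theorem is assumed. This follows from a decomposition theorem for subhomogeneous subalgebras with Hausdorff spectrum of any dimension. We also determine all separable simple $\cZ$-stable \CA s which are, stably, inductive limits of type I \CA s with Hausdorff spectrum. Besides the AH-algebras, they are exactly the stably finite classifiable \CA s for which the image of $K_0$ under the pairing with traces is zero or infinite cyclic.
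\end{abstract}

\section{Introduction}

Gong's reduction theorem \cite{G} says that a unital simple AH-algebra with very slow dimension growth can be rewritten using spaces of dimension at most three. It rests on a decomposition theorem: apart from a small corner, the connecting maps factor approximately through interval algebras. Lin's tracial rank \cite{Ln1} makes this kind of approximation independent of any inductive system. One has $TR(A)\le d$ if, apart from a small corner, finite subsets of $A$ can be approximated in homogeneous subalgebras of dimension at most $d$. One would like to know whether the reduction of dimension survives in this generality, that is, whether finite tracial rank forces tracial rank at most one.

The best previous result of which we are aware is in Lin's memoir \cite{Ln4}. There the answer is shown to be affirmative for amenable simple \CA s which satisfy the Universal Coefficient Theorem (UCT). We remove both hypotheses.

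\begin{thm}\label{MT1}
Let $A$ be a unital separable simple \CA\ with $TR(A)<\infty$. Then $TR(A)\le 1$.
\end{thm}

It turns out that the relevant property of the building blocks is that their spectrum is Hausdorff. In \cite{Ln3}, Lin considered \emph{generalized dimension drop algebras}. They are finite direct sums of corners of algebras
$$
\{f\in C(X,M_k): f(x)\in M_{m_j}\otimes 1_{k/m_j}\ \text{for }x\in X_j,\ 1\le j\le n\},
$$
where $X_1,\dots,X_n$ are disjoint compact subsets of a suitable finite dimensional space $X$, for instance a connected finite simplicial complex. He proved that $TR(A\otimes Q)\le1$ for every unital simple inductive limit $A$ of these, where $Q$ is the universal UHF-algebra, and he classified the limits with no dimension growth.

\begin{df}
Let $\cH$ be the class of all separable type I \CA s with Hausdorff spectrum. Let $\cH_0$ consist of the unital subhomogeneous algebras in $\cH$.
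\end{df}

Theorem \ref{MT1} is part of the following statement (see \ref{N1} and \ref{DT} for the terms used).

\begin{thm}\label{MT2}
For a unital separable simple infinite dimensional \CA\ $A$, the following are equivalent.
\begin{enumerate}
\item[(1)] $TR(A)\le1$.
\item[(2)] $TR(A)<\infty$.
\item[(3)] $A$ has strict comparison and small projections, and $A$ is tracially in $\cH_0$.
\end{enumerate}
\end{thm}

The isomorphism theorem of \cite{Ln3} is now contained in the general classification theorem (see \ref{CL}). That theorem does not tell us which algebras can be built from blocks with Hausdorff spectrum. For dimension drop intervals and circles this was studied in \cite{JS} and \cite{M}, and the range of the invariant for the larger class of algebras with $TR(A\otimes Q)\le 1$ was found in \cite{LN}. We settle the question for all of $\cH$, with or without a unit. Below, $\rho_A$ denotes the pairing of $K_0(A)$ with the densely defined lower semicontinuous traces.

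\begin{thm}\label{MT3}
For a separable simple $\cZ$-stable \CA\ $A$, the following are equivalent.
\begin{enumerate}
\item[(1)] $A\otimes\cK$ is locally in $\cH$.
\item[(2)] $A\otimes\cK$ is an inductive limit of algebras in $\cH$ whose spectra are finite complexes of dimension at most five.
\item[(3)] $A$ is amenable, satisfies the UCT, has a non-zero densely defined lower semicontinuous trace, and one of the following holds:
\begin{enumerate}
\item[(a)] $\rho_A=0$;
\item[(b)] $A\otimes\cK$ has a non-zero projection and $\rho_A(K_0(A))\cong\Z$;
\item[(c)] $A$ is stably isomorphic to a unital AH-algebra with no dimension growth.
\end{enumerate}
\end{enumerate}
If $A$ is unital, they are also equivalent to
\begin{enumerate}
\item[(4)] $A$ is an inductive limit of generalized dimension drop algebras with no dimension growth.
\end{enumerate}
\end{thm}

So, in the unital case, the blocks of \cite{Ln3} already produce everything that Hausdorff spectrum can produce, and all the limits which are not AH-algebras have cyclic $\rho_A(K_0(A))$. The classifiable algebra with two extreme traces and with $K_0=\Z^2$, strictly ordered, is not such a limit, although its tensor product with $Q$ has tracial rank zero. On the other hand, by (a), the stabilized Razak--Jacelon algebra is such a limit.

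Our results concern algebras with strict comparison. For non-elementary separable simple amenable algebras this property is now known to be equivalent to $\cZ$-stability (\cite{EH}, \cite{Th}; see also \cite{O}). We prove nothing about the classification of algebras without it.

The main step is Theorem \ref{DEC}, a version of Gong's decomposition theorem for an abstract codomain. Its proof uses no $KK$-theory, which is why the UCT disappears. We build a one dimensional model whose trace is slightly smaller than that of the given subalgebra, and we embed the model by an isometry which is a sum of pieces with orthogonal ranges. Room for these pieces comes from Winter's almost central order zero maps \cite{W} and from Thiel's divisibility theorem \cite{Th}. Rounding a partition of unity by means of an independent variable, as in Lemma \ref{STAIR}, is a familiar device in the study of the small boundary property (compare \cite{Li}). The models of Section 4 build on those of Jiang and Su \cite{JS} and Thomsen \cite{Ts}.

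\section{Preliminaries}

\begin{NN}\label{N1}
For positive elements we write $a\lhd b$ if $ba=a$. The normalized trace on a matrix algebra is $\tr$. The tracial state space of a unital \CA\ $A$ is $T(A)$. Traces are extended to matrices over $A$ without normalization, and $d_\tau(a)=\lim_n\tau(a^{1/n})$.

A unital simple \CA\ $A$ has \emph{strict comparison} if $T(A)\ne\emptyset$ and, for $a,b\in M_\infty(A)_+$, one has $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. It has \emph{small projections} if for each $\ep>0$ there is a non-zero projection $e\in A$ with $\tau(e)<\ep$ for all $\tau\in T(A)$.

Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $A_\omega$ be the norm ultrapower. A \emph{limit trace} is a trace $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ with $\tau_n\in T(A)$.
\end{NN}

\begin{df}\label{DT}
Let $\cal C$ be a class of \CA s. A \CA\ $A$ is \emph{locally in} $\cal C$ if every finite subset of $A$ lies arbitrarily close to a \SCA\ in $\cal C$.

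A unital simple \CA\ $A$ is \emph{tracially in} $\cal C$ if, for each finite set $\cF\subset A$, each $\ep>0$ and each $a\in A_+\setminus\{0\}$, there is a non-zero \SCA\ $C\in\cal C$ with a unit $p$ such that
$$
\|[p,f]\|<\ep\quad\text{and}\quad {\rm dist}(pfp,C)<\ep\quad(f\in\cF),\qquad 1-p\precsim a.
$$
One writes $TR(A)\le d$ if this holds for the class of finite direct sums of algebras $PC(X,M_k)P$, with $X$ a finite CW complex of dimension at most $d$.
\end{df}

\begin{NN}\label{N2}
Let $C\in\cH$ have spectrum $X$. Then $C$ is the section algebra of a continuous field of elementary \CA s $\pi_x(C)$ over $X$ \cite[10.5.4]{Dix}. For compact $V\subset X$ let $C_V$ be the restriction of $C$ to $V$. The fibre $\pi_x(C)$ is the inductive limit of the $C_V$ over the compact neighborhoods $V$ of $x$.

Suppose that $C$ is unital. Its center is $C(X)$, and its fibres are matrix algebras, which are semiprojective. Hence, given $x\in X$, a finite set $\cF\subset C$ and $\ep>0$, there are a compact neighborhood $V$ of $x$ and a unital homomorphism $\lambda:\pi_x(C)\to C_V$ with
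\begin{equation}\label{loc}
\|f|_V-\lambda(\pi_x(f))\|<\ep\qquad(f\in\cF).
\end{equation}
It follows that for a projection $p\in M_n(C)$ the function $\hat p(x)=(\tr\circ\pi_x)(p)$ is locally constant. An extreme trace is multiplicative on the center, so every $\tau\in T(C)$ is of the form $\int\tr\circ\pi_x\,d\mu(x)$.
\end{NN}

We use the following known results.

\begin{thm}\label{KN}
Let $A$ be a unital separable simple infinite dimensional \CA.
\begin{enumerate}
\item[(1)] {\rm(\cite{Ln1}, \cite{Ln4}, \cite{FL})} If $TR(A)<\infty$, then $T(A)\neq\emptyset$, every non-zero hereditary \SCA\ of $A$ contains a non-zero projection, and $A$ has strict comparison of positive elements with respect to its normalized $2$-quasitraces.
\item[(2)] {\rm(\cite[Corollary 2.5]{Th})} If $A$ has strict comparison, then its Cuntz semigroup is almost divisible.
\item[(3)] {\rm(\cite[Section 3 and Lemma 5.11]{W})} Suppose that $A$ has strict comparison and almost divisible Cuntz semigroup, and that $1_A\in B\subset A$ is a \SCA\ of finite nuclear dimension. Given $k\ge1$, a finite set $\cF\subset B$ and $\ep>0$, there is a completely positive contractive order zero map $\Phi:M_k\to A$ with
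$$
\|[\Phi(y),f]\|\le\ep\|y\|\quad(y\in M_k,\ f\in\cF),\qquad \tau(\Phi(1))>1-\ep\quad(\tau\in T(A)).
$$
\end{enumerate}
\end{thm}

We call a \CA\ \emph{classifiable} if it is separable, simple, amenable, $\cZ$-stable and satisfies the UCT. A non-elementary separable simple \CA\ is amenable and $\cZ$-stable exactly when it has finite nuclear dimension (see \cite{CE}). Stably finite unital classifiable algebras have strict comparison \cite{Ro}. The next theorem is needed only for Theorem \ref{MT3}.

\begin{thm}\label{CL}
\begin{enumerate}
\item[(1)] {\rm(\cite{Ln2}, \cite{G})} A unital separable simple amenable \CA\ with $TR\le1$ which satisfies the UCT is an AH-algebra over finite complexes of dimension at most three.
\item[(2)] {\rm(see \cite{CGSTW} and the references there)} Unital classifiable \CA s are determined up to isomorphism by $(K_0,[1],K_1,T,\rho)$.
\item[(3)] {\rm(\cite{GL})} Stable projectionless classifiable \CA s are determined up to isomorphism by $K_0$, $K_1$, the cone of densely defined lower semicontinuous traces, and $\rho$.
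\item[(4)] {\rm(\cite[Appendix]{EGLN})} In a stably projectionless classifiable \CA, no element of $K_0$ is strictly positive on all non-zero densely defined lower semicontinuous traces.
\end{enumerate}
\end{thm}

\begin{lem}\label{OZ}
Let $A$ be a unital separable simple infinite dimensional \CA\ with strict comparison, and let $C\subset A$ be a \SCA. Suppose that $C$ is subhomogeneous or that $A$ is $\cZ$-stable. Then for each $k$ there is a completely positive contractive order zero map $\Phi:M_k\to A_\omega\cap C'$ with $\tau(\Phi(1))=1$ for every limit trace $\tau$.
\end{lem}

\begin{proof}
If $C$ is subhomogeneous, every finitely generated \SCA\ of $C+\mathbb C1_A$ has finite decomposition rank \cite{NW}. Apply \ref{KN}(2) and (3) to an increasing sequence of finite sets with dense union, with tolerances tending to zero. If $A$ is $\cZ$-stable, use almost central unital copies of $\cZ$, together with order zero maps $M_k\to\cZ$ whose value at $1$ has trace close to one.
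\end{proof}

\begin{lem}\label{COMP}
Let $A$ have strict comparison. Let $a\lhd a'$ and $b\lhd b'$ be positive contractions in $A_\omega$ with $\tau(a')<\tau(b)$ for every limit trace $\tau$. Then there is $x\in A_\omega$ with $x^*x=a$ and $b'x=x$.
\end{lem}

\begin{proof}
Both $a$ and $a'$ are functions of $a+a'$. Lifting $a+a'$, we get lifts to positive contractions $a_n\lhd a_n'$. Likewise we get $b_n\lhd b_n'$. For $n$ in a set belonging to $\omega$,
$$
d_\tau(a_n)\le\tau(a_n')<\tau(b_n)\le d_\tau(b_n)\qquad(\tau\in T(A)),
$$
since otherwise some limit trace would violate the hypothesis. So $a_n\precsim b_n$, and there is $x_n$ with $x_n^*x_n=(a_n-1/n)_+$ and $x_nx_n^*\in\overline{b_nAb_n}$. Put $x=(x_n)$.
\end{proof}

\section{A decomposition theorem}

Let $D_K\subset M_K$ be the diagonal matrices.

\begin{lem}\label{STAIR}
Let $u_0,\dots,u_L$ be a partition of unity on a compact space $X$, and let $K\ge1$. Then $C(X)\otimes D_K$ contains an element $H$ with $0\le H\le L$, and positive contractions $r_l\lhd r_l'$ $(0\le l\le L)$, such that for all $l$ and $x$:
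\begin{enumerate}
\item[(1)] the $r_l'$ are mutually orthogonal, and $r_l'(x)=0$ if $u_l(x)=0$;
\item[(2)] $\tr(r_l(x))\ge u_l(x)-3/K$;
\item[(3)] at most $Ku_l(x)+2$ diagonal entries of $H(x)$ lie in $(l-1,l+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s_{-1}=0$, $s_l=u_0+\dots+u_l$ and $\chi(y)=\min\{1,\max\{y,0\}\}$. Define the $j$-th entries, $1\le j\le K$, of $H$ and of auxiliary elements $c_l$ by
$$
H_j=\sum_{k=0}^{L-1}\chi(j-Ks_k),\qquad c_{l,j}=\min\{\chi(j-Ks_{l-1}),\,\chi(Ks_l-j)\}.
$$
Let $r_l'=\chi(2c_l)$ and $r_l=\chi(2c_l-1)$. We have $c_{l,j}\ne0$ exactly where $Ks_{l-1}<j<Ks_l$, which gives (1). We have $c_{l,j}=1$ where $Ks_{l-1}+1\le j\le Ks_l-1$, which gives (2). If $j\le Ks_{l-1}$ then $H_j\le l-1$, and if $j\ge Ks_l+1$ then $H_j\ge l+1$. This gives (3).
\end{proof}

\begin{df}
A unital \CA\ $A$ has \emph{property (D)} if, for each projection $p\in A$, each $t\in(0,1)$ and each $\eta>0$, there is a projection $e\in A$ with $|\tau(e)-t\tau(p)|<\eta$ for all $\tau\in T(A)$.
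\end{df}

\begin{thm}\label{DEC}
Let $A$ be a unital separable simple infinite dimensional \CA\ with strict comparison and property (D). Let $C\subset A$ be a \SCA\ in $\cH$ with a unit $p$. Suppose that $C$ is subhomogeneous or that $A$ is $\cZ$-stable.

Then, for any finite set $\cF\subset C$ and any $\ep>0$, there is a \SCA\ $D\subset pAp$ with a unit $q$, which is a finite direct sum of matrix algebras over $\mathbb C$ or $C([0,1])$, such that
$$
\|[q,f]\|<\ep,\qquad{\rm dist}(qfq,D)<\ep,\qquad\tau(p-q)<\ep
$$
for all $f\in\cF$ and $\tau\in T(A)$.
\end{thm}

\begin{proof}
We may assume that the elements of $\cF$ are self-adjoint. Put $\delta=\ep/10$, and let $X$ be the spectrum of $C$.

\emph{Step 1: a chain of representations.} Cover $X$ by the interiors $U_i$ of finitely many compact neighborhoods $V_i$ of points $x_i$, with maps $\lambda_i:\pi_{x_i}(C)\to C_{V_i}$ which satisfy (\ref{loc}) for $\delta$. Join $i$ to $j$ if $U_i\cap U_j\ne\emptyset$. The components of this graph split $C$ into a direct sum. We shall obtain $\tau(p-q)<\ep\tau(p)$, so we may treat the summands separately and assume that the graph is connected. Choose a walk $i_0,\dots,i_L$, $L\ge1$, which visits every vertex (repetitions are allowed), and points $y_l\in U_{i_l}\cap U_{i_{l+1}}$.

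Let $N$ be a common multiple of the dimensions of all $\pi_{x_i}$ and all $\pi_{y_l}$. By (\ref{loc}), on $\cF$ the representation $\pi_{y_l}$ is within $\delta$ of a unitary conjugate of a multiple of $\pi_{x_{i_l}}$. The same is true with $i_{l+1}$ in place of $i_l$. So we can successively choose unital representations $\sigma_l:C\to M_N$, with $\sigma_l$ equivalent to a multiple of $\pi_{x_{i_l}}$, such that
\begin{equation}\label{chain}
\|\sigma_l(f)-\sigma_{l+1}(f)\|<2\delta\qquad(f\in\cF).
\end{equation}
Choose a partition of unity $u_0,\dots,u_L$ on $X$ such that $u_l$ is non-zero and has compact support in $U_{i_l}$. Since $A$ is simple,
$$
c=\min_l\min_{\tau\in T(A)}\tau(u_l)>0.
$$
Fix an integer $m\ge2$ with $1/m<\delta$, and put $t=(1-1/m)/N$. Choose $K$ and $\eta>0$ with
\begin{equation}\label{const}
\frac{5}{KN}+\eta<\frac{c}{mN}.
\end{equation}
Take $H$, $r_l$, $r_l'$ from Lemma \ref{STAIR}. By property (D), applied with a number slightly larger than $t$, there is a projection $e\in A$ with
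\begin{equation}\label{e}
t\tau(p)<\tau(e)<t\tau(p)+\eta\qquad(\tau\in T(A)).
\end{equation}

\emph{Step 2: orthogonal ranges.} Put $M=M_K\otimes M_{Nm}$ and take $\Phi:M\to A_\omega\cap C'$ from Lemma \ref{OZ}. By the structure theorem for order zero maps \cite{WZ}, there is a homomorphism
$$
\Pi:C_0((0,1],C\otimes M)\to pA_\omega p,\qquad \Pi(f\otimes y\otimes{\rm id})=f\Phi(y).
$$
From now on $\tau$ is an arbitrary limit trace. Since $\tau(\Phi(1))=1$, the trace $\tau\circ\Pi$ factors through evaluation at $1$, and so
\begin{equation}\label{trPi}
\tau(\Pi(Y))=(\tau\otimes\tr)(Y(1)).
\end{equation}
Fix positive contractions $s\lhd s'$ in $C_0((0,1])$ with $s(1)=1$.

For $i=i_l$, identify $M_N$ with $\pi_{x_i}(C)\otimes M_n$ in such a way that $\sigma_l=\pi_{x_i}\otimes1$. Tensoring $\lambda_i$ with a unital embedding $M_n\to M_{Nm}$, we get a unital homomorphism $\mu_l:M_N\to C_{V_i}\otimes 1_K\otimes M_{Nm}$ such that
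$$
\|f|_{V_i}\otimes1-\mu_l(\sigma_l(f))\|<\delta\qquad(f\in\cF).
$$
The elements $r_l$, $r_l'$ commute with the range of $\mu_l$ and have compact support in $U_i$. So their products with that range are elements of $C\otimes M$. Put
$$
\psi_l(y)=\Pi(r_l'\mu_l(y)\otimes s'),\qquad b_l=\Pi(r_l\mu_l(e_{11})\otimes s),
$$
where $e_{jk}$ are the matrix units of $M_N$. The $\psi_l$ are order zero maps with mutually orthogonal ranges, and $b_l\lhd\psi_l(e_{11})$. The functional $y\mapsto(\tau\otimes\tr)(r_l\mu_l(y))$ is a trace on $M_N$. Hence, by (\ref{trPi}) and \ref{STAIR}(2),
\begin{equation}\label{room}
\tau(b_l)\ge\frac1N\Big(\tau(u_l)-\frac3K\Big).
\end{equation}

\emph{Step 3: the model.} Let $w\in M_{Nm}$ be a projection with $\tr(w)=t$. Put
$$
a=\Pi(H\otimes w\otimes s),\qquad a'=\Pi(p\otimes 1_K\otimes w\otimes s').
$$
Then $a\lhd a'$ and $\tau(a')=t\tau(p)<\tau(e)$. Lemma \ref{COMP}, applied to $a/L$ with $b=b'=e$, gives $z\in A_\omega$ with $z^*z=a$ and $h:=zz^*\in eA_\omega e$. For $g\in C([0,L])$ we form $g(h)$ in $eA_\omega e$. If $g(0)=0$, then $\tau(g(h))=\tau(g(a))$. Therefore, for every $g$,
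\begin{equation}\label{dist}
\tau(g(h))=t\,(\tau\otimes\tr)(g(H))+g(0)\big(\tau(e)-t\tau(p)\big).
\end{equation}
Choose a partition of unity $g_0,\dots,g_L$ on $[0,L]$ and positive contractions $g_l'\rhd g_l$ which vanish outside $(l-1,l+1)$. By \ref{STAIR}(3), (\ref{dist}), (\ref{e}), (\ref{const}) and (\ref{room}),
$$
\tau(g_l'(h))\le t\Big(\tau(u_l)+\frac2K\Big)+\eta<\tau(b_l).
$$
By Lemma \ref{COMP} again, there are $z_l\in A_\omega$ with
$$
z_l^*z_l=g_l(h),\qquad\psi_l(e_{11})z_l=z_l.
$$

\emph{Step 4: the isometry.} Define rows of length $N$ over $A_\omega$ by
$$
v_l=\big(\psi_l(e_{11})z_l,\dots,\psi_l(e_{N1})z_l\big),\qquad v=\sum_{l=0}^Lv_l.
$$
Then $v_l^*v_{l'}=0$ for $l\ne l'$, and $v_l^*v_l=1_N\otimes g_l(h)$. So $v^*v=1_N\otimes e$, and $pv=v$.

Let $f\in\cF$, and put
$$
R_l=\Pi\big(r_l'\,(f\otimes1-\mu_l(\sigma_l(f)))\otimes s'\big).
$$
Since $\psi_l(e_{11})z_l=z_l$, we have
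$$
R_l\psi_l(e_{j1})z_l=f\psi_l(e_{j1})z_l-\psi_l(\sigma_l(f)e_{j1})z_l,
$$
that is, $fv_l-v_l\sigma_l(f)=R_lv_l$. The $R_l$ are mutually orthogonal and have norm at most $\delta$, and $R_lv_{l'}=0$ for $l\ne l'$. Hence
$$
\Big\|fv-\sum_lv_l\sigma_l(f)\Big\|=\Big\|\Big(\sum_lR_l\Big)v\Big\|\le\delta .
$$
Put $\tilde f=\sum_l\sigma_l(f)\otimes g_l\in M_N\otimes C([0,L])$. Wherever $g_l\ne0$, the function $\tilde f$ is within $2\delta$ of $\sigma_l(f)$, by (\ref{chain}). Using the orthogonality of the $v_l$, we get
$$
\Big\|\sum_lv_l\sigma_l(f)-v\tilde f(h)\Big\|^2\le\Big\|\sum_lg_l\,(\sigma_l(f)-\tilde f)^2\Big\|\le4\delta^2 .
$$
Let $\alpha:M_N\otimes C([0,L])\to pA_\omega p$ be the homomorphism $\alpha(y\otimes g)=v(y\otimes g(h))v^*$. We have shown that
$$
\|f\alpha(1)-\alpha(\tilde f)\|\le3\delta\quad(f\in\cF),\qquad\tau(\alpha(1))=N\tau(e)>(1-\delta)\tau(p).
$$

\emph{Step 5: return to $A$.} The domain of $\alpha$ is semiprojective, so $\alpha$ is represented by a sequence of homomorphisms $\alpha_n$ into $pAp$. For a suitable $n$, the projection $q=\alpha_n(1)$ satisfies $\|fq-\alpha_n(\tilde f)\|<4\delta$ for $f\in\cF$, and $\tau(q)>(1-\delta)\tau(p)$ for all $\tau\in T(A)$. Since $f$ and $\tilde f$ are self-adjoint, $\|[q,f]\|<8\delta$.

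The range of $\alpha_n$ is $M_N\otimes C(Y)$ for a closed set $Y\subset[0,L]$. There are continuous maps $Y\to Y$, arbitrarily close to the identity, whose range is a finite union of intervals and points: retract small clopen neighborhoods of the long components onto these components, and collapse small clopen pieces of the rest. Such a map defines a subalgebra $D$ of the required form, with unit $q$, which is within $\delta$ of each $\alpha_n(\tilde f)$. Then ${\rm dist}(qfq,D)<5\delta$.
\end{proof}

\section{Models}

\begin{NN}
Put $I=[0,1]$. For relatively prime $p,q$ let
$$
Z_{p,q}=\{f\in C(I,M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.
$$
We call these algebras \emph{prime blocks}. They are semiprojective, and the unital map $\mathbb C\to Z_{p,q}$ is an isomorphism on $K$-theory. Each of them embeds unitally in $\cZ$. The algebra $\cZ$ is simple, has a unique tracial state, and is the closure of an increasing union of prime blocks \cite{JS}.
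\end{NN}

\begin{NN}\label{SP}
Let $G$ be a finitely generated abelian group and let $n=3$ or $4$. Let $M^n(G)$ be the mapping cone of the map between finite wedges of $(n-1)$-spheres which is given by the transpose of an injective presentation matrix of $G$. It is a suspension. Its reduced cohomology is $G$, in degree $n$, and this is naturally also its reduced $K$-theory. By lifting to presentations one sees that each homomorphism $G\to G'$ is induced by a based map $M^n(G')\to M^n(G)$.

Now fix countable abelian groups $G_0$, $G_1$, and write $G_i$ as an increasing union of finitely generated groups $G_{i,j}$. We treat two cases together.

In the \emph{unital case}, let $X_j=M^4(G_{0,j})\vee M^3(G_{1,j})$ and $S_j=C(X_j)$. Choose maps $\kappa_j:X_{j+1}\to X_j$ which induce the inclusions of the groups, summand by summand. Then
$$
\lim K_*(S_j)=(\Z\oplus G_0,\,G_1),
$$
where $\Z$ records the rank.

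In the \emph{twisted case}, add a further wedge summand $S^3$, on which $\kappa_j$ is the identity. Let $S_j$ be the stable continuous trace algebra over $X_j$ whose Dixmier--Douady class is the generator of $H^3(S^3;\Z)$. The maps $\kappa_j$ respect these classes, so they lift to homomorphisms $S_j\to S_{j+1}$. Since $H^2(X_j;\Z)=0$, every automorphism of $S_j$ over $X_j$ is implemented by a multiplier. So the maps on $K$-theory do not depend on the lifts, and they depend only on the homotopy classes of the $\kappa_j$. The restriction of $S_j$ to $S^3$ has zero $K$-theory (see \cite{Ros} for these facts), and the complementary ideal is untwisted. Hence
$$
\lim K_*(S_j)=(G_0,\,G_1).
$$
Every class in $K_0(S_j)$ has rank zero over $S^3$, and so over all of $X_j$.

In both cases we replace $X_j$ by a homotopy equivalent unreduced suspension of a non-empty finite simplicial complex $W_j$ of dimension at most three. Its points are written $[w,s]$, with $w\in W_j$ and $s\in I$. We may assume that $\kappa_j$ sends both poles to the pole $s=0$. Fix a meridian $\gamma_j(s)=[w_j,s]$.

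Let $E$ be a prime block. For $a$ in the Pedersen ideal of $S_j\otimes E$, put $\hat a(x,t)=({\rm Tr}\otimes\tr)(a(x,t))$. Integration of $\hat a$ identifies the densely defined lower semicontinuous traces on $S_j\otimes E$ with the finite measures on $X_j\times I$. A \emph{Markov operator} is a unital positive linear map.
\end{NN}

\begin{lem}\label{STEP}
Let $E$ be a prime block and let $T$ be a Markov operator on $C(I,\R)$. Let $\cF\subset S_j\otimes E$ and $\cG\subset C(X_j\times I,\R)$ be finite sets and let $\ep>0$. Then there are a prime block $E'=Z_{p',q'}$ with $p',q'>1/\ep$, a probability measure $\sigma$ on $I$, and a non-degenerate homomorphism $\phi:S_j\otimes E\to S_{j+1}\otimes E'$ such that:
\begin{enumerate}
\item[(1)] $\phi$ induces $\kappa_j^*$ on $K$-theory;
\item[(2)] $\|\pi(\phi(a))\|>\|a\|-\ep$ for $a\in\cF$ and every irreducible representation $\pi$;
\item[(3)] $\widehat{\phi(a)}=P\hat a$ for a Markov operator $P$, and $\|Pg-\alpha_{j+1}T\beta_jg\|<\ep$ for $g\in\cG$, where
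$$
(\beta_jg)(s)=\int g(\gamma_j(s),t)\,d\sigma(t),\qquad(\alpha_{j+1}f)([w,s],t)=f(s).
$$
\end{enumerate}
\end{lem}

\begin{proof}
We compose three maps.

\emph{The first map.} Fix a small $\eta>0$. Write $(Tf)(s)=\int f\,dm_s$, and let $b_0(s,\cdot)$ be the quantile function of $(1-\eta)m_s+\eta\,du$, where $du$ is Lebesgue measure. The function $b_0:I^2\to I$ is continuous.

Put $\ell(u)=\eta+(1-2\eta)u$ and $d(s,u)=|s-\ell(u)|$. Choose a continuous $b:I^2\to[-1,1]$ with $b=0$ where $d\le\eta$, with $b=-1$ where $d=2\eta$, and with $b=b_0$ where $d\ge3\eta$. Extend $\gamma_j$ to a path $\Gamma:[-1,1]\to X_j$ with $\Gamma([-1,0])=X_j$. Define a continuous map $\Lambda:X_{j+1}\times I\to X_j$ by
$$
\Lambda([w,s],u)=
\begin{cases}
\kappa_j\big([w,(s-\ell(u)+\eta)/2\eta]\big)&\text{if }d(s,u)\le\eta,\\
\Gamma(b(s,u))&\text{if }d(s,u)\ge\eta.
\end{cases}
$$
Shrinking $b$ to $0$ shows that $\Lambda(\cdot,0)$ is homotopic to $\kappa_j$. For each $s$ the function $b(s,\cdot)$ takes the values $0$ and $-1$, so each path $\Lambda(x,\cdot)$ is onto $X_j$. For each $s$ the set $\{u:d(s,u)<3\eta\}$ has measure at most $6\eta/(1-2\eta)$. Hence, if $\eta$ is small enough,
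\begin{equation}\label{mark}
\Big|\int g(\Lambda([w,s],u),t)\,du-T\big(g(\gamma_j(\cdot),t)\big)(s)\Big|<\ep/3
\end{equation}
for all $g\in\cG$ and all $w,s,t$. Pulling back along $\Lambda$ gives a homomorphism $S_j\to S_{j+1}\otimes C(I)$. In the twisted case we use here that the Dixmier--Douady classes agree.

\emph{The second map.} Write $E=Z_{p,q}$, and let $k$, $l$ be large distinct primes which do not divide $pq$. Let $y_n={\rm diag}(1/n,2/n,\dots,1)\in M_n$. Let $F_t$ be the distribution function of $(1-t)U+tV$, where $U$, $V$ are independent and uniformly distributed on $I$. It is jointly continuous in $t$ and its argument. So
$$
h(t)=F_t\big((1-t)y_k\otimes1+t\,1\otimes y_l\big)
$$
defines a positive contraction in $Z_{k,l}$. As $k,l\to\infty$, the spectral distribution $\nu_t$ of $h(t)$ tends to $du$, uniformly in $t$. Put $E_1=Z_{pk,ql}$, and map $C(I)\otimes E$ to $E_1$ by
$$
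f\otimes z\mapsto\big(t\mapsto z(t)\otimes f(h(t))\big).
$$
Let $\phi_1:S_j\otimes E\to S_{j+1}\otimes E_1$ be the composition of the first two maps. For large $k$ and $l$, (\ref{mark}) holds with $\nu_t$ in place of $du$ and $2\ep/3$ in place of $\ep/3$. Moreover,
$$
\|\phi_1(a)(x,t)\|=\max_{u\in{\rm sp}(h(t))}\|a(\Lambda(x,u),t)\|.
$$
Each $\Lambda(x,\cdot)$ is onto, so for large $k$ and $l$ we also have
\begin{equation}\label{norm}
\max_t\|\phi_1(a)(x,t)\|>\|a\|-\ep/2\qquad(a\in\cF,\ x\in X_{j+1}).
\end{equation}

\emph{The third map.} Embed $E_1$ unitally in $\cZ=\overline{\bigcup_nZ_n}$, where the $Z_n$ are increasing prime blocks. Let $\sigma$ be the measure on $I$ given by the trace of $\cZ$ on $E_1$. By semiprojectivity, the embedding is a pointwise limit of unital homomorphisms $\theta_n:E_1\to Z_n$.

Since $\cZ$ has a unique tracial state, the measures on $I$ given by $\tau\circ\theta_n$ tend to $\sigma$, uniformly in $\tau\in T(Z_n)$. Any sequence of irreducible representations $\pi_n$ of $Z_n$ defines a unital homomorphism from $\cZ$ to any ultraproduct of their ranges. It is injective because $\cZ$ is simple. Hence
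$$
\inf_\pi\|({\rm id}\otimes\pi\theta_n)(y)\|\to\|y\|\qquad(y\in\cK\otimes E_1),
$$
uniformly on compact sets, where $\pi$ runs over the irreducible representations of $Z_n$. We apply this to the values of $\phi_1(a)$, $a\in\cF$, in finitely many local trivializations of $S_{j+1}$ over compact sets.

Put $E'=Z_n$ and $\phi=({\rm id}\otimes\theta_n)\circ\phi_1$, for large $n$. Then (2) follows from (\ref{norm}), and (3) follows from (\ref{mark}) in its form for $\nu_t$. Contracting $h$ to $0$ shows that the restriction of $\phi$ to $S_j\otimes1$ is homotopic to a pull-back along $\Lambda(\cdot,0)$. This gives (1), by the K\"unneth theorem.
\end{proof}

\begin{thm}\label{MOD}
Let $G_0$, $G_1$ be countable abelian groups and let $\Delta$ be a non-empty metrizable Choquet simplex. In both cases of \ref{SP} there is a classifiable inductive limit $B=\lim(S_j\otimes E_j,\phi_j)$, with prime blocks $E_j$, as follows.

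In the unital case, $K_0(B)=\Z\oplus G_0$, $[1_B]=(1,0)$, $K_1(B)=G_1$, $T(B)=\Delta$ and $\rho_B(G_0)=0$.

In the twisted case, $K_0(B)=G_0$, $K_1(B)=G_1$, the cone of traces has base $\Delta$, and $\rho_B=0$.
\end{thm}

\begin{proof}
By \cite{Ts}, ${\rm Aff}(\Delta)=\lim(C(I,\R),T_j)$ for suitable Markov operators $T_j$. Apply Lemma \ref{STEP} recursively, with $T=T_j$ and $\ep=2^{-j}$. We obtain $\phi_j$, $P_j$ and $Q_j=\alpha_{j+1}T_j\beta_j$. At each stage fix dense sequences in $S_j\otimes E_j$ and in $C(X_j\times I,\R)$. At stage $j$, let $\cF$ contain the images of the first $j$ terms of the sequences in $S_i\otimes E_i$, $i\le j$. Let $\cG$ contain the images of the first $j$ terms of the sequences in $C(X_i\times I,\R)$, $i\le j$, under all compositions of the earlier operators $P_k$ and $Q_k$.

By \ref{STEP}(2), $B\ne0$. A non-zero representation of $B$ is non-zero on all late stages, and there it weakly contains an irreducible representation. So it is isometric, again by \ref{STEP}(2). Thus $B$ is simple. It satisfies the UCT, and it has finite nuclear dimension because the nuclear dimensions of the blocks are bounded. Its $K$-theory and the vanishing of $\rho_B$ on $G_0$ follow from \ref{STEP}(1) and \ref{SP}.

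By \ref{STEP}(3) and the choice of the sets $\cG$, the identity maps form an approximate intertwining between the systems $(P_j)$ and $(Q_j)$ of order unit spaces. Since $\beta_j\alpha_j={\rm id}$, the limit of the second system is ${\rm Aff}(\Delta)$. The traces on $B$ are the sequences of measures compatible with the $P_j$, so they are as stated. Finally, $B$ is not elementary. In the unital case this is because the matrix sizes tend to infinity, and in the twisted case because $\rho_B=0$. Hence $B$ is classifiable.
\end{proof}

\section{The main results}

\begin{lem}\label{TR}
Let $A$ be a unital separable simple \CA\ with strict comparison and small projections. Suppose that $A$ is tracially in $\cH_0$, or that $A$ is $\cZ$-stable and tracially in $\cH$. Then $TR(A)\le1$.
\end{lem}

\begin{proof}
We first check property (D). Let $z\in A$ be a projection, let $t\in(0,1)$, and let $0<4\eta<1-t$. Choose a non-zero projection $e$ with $\tau(e)<\eta$ for all $\tau\in T(A)$, and write $1=\sum_iy_i^*ey_i$. Apply \ref{DT} to $z$, $e$ and the $y_i$, with $a=e$ and a small tolerance. We get $C\in\cH$ with a unit $p$ such that $\tau(1-p)<\eta$, and projections $z',e'\in C$ within $\eta$ of $pzp$ and $pep$, with $e'$ full in $C$.

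The functions $\hat z'$ and $\hat e'>0$ of \ref{N2} are locally constant. On each member of a finite clopen partition of the spectrum on which both are constant, take $\lfloor t\hat z'/\hat e'\rfloor$ copies of $e'$. This gives a projection $g\in M_\infty(C)$ with $0\le t\hat z'-\hat g\le\hat e'$. Hence
$$
|\tau(g)-t\tau(z)|\le\tau(e')+2\eta<4\eta\qquad(\tau\in T(A)).
$$
Since $\tau(g)<1$ for all $\tau$, $g$ is equivalent to a projection in $A$. This proves (D).

Now let $\cF$, $\ep$ and $a$ be as in \ref{DT}, and put $c=\inf_\tau d_\tau(a)>0$. Approximate $\cF$ tracially by some $C$ in the given class, with a unit $p$ satisfying $\tau(1-p)<c/2$. Apply Theorem \ref{DEC} to approximants in $C$ of the elements $pfp$, $f\in\cF$. If the tolerances are small enough, then $D$ and $q$ satisfy the first two conditions of \ref{DT}, and $\tau(1-q)<c$ for all $\tau$. By strict comparison, $1-q\precsim a$.
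\end{proof}

\begin{NN}The proof of Theorems \ref{MT1} and \ref{MT2}:\end{NN}
\begin{proof}
In \ref{MT2}, it is trivial that (1) implies (2), and (3) implies (1) by Lemma \ref{TR}.

Assume (2). Then $A$ is tracially in $\cH_0$. Since $A$ is simple and infinite dimensional, it contains arbitrarily many mutually orthogonal, equivalent, non-zero positive elements. So $A$ has small projections, by \ref{KN}(1). To obtain strict comparison from \ref{KN}(1), we must check that each normalized $2$-quasitrace $\tau$ is additive. Let $a$, $b$ be self-adjoint. Approximate them tracially by $C$, with a unit $p$ such that $1-p$ is subequivalent to one of many orthogonal equivalent projections. Then $\tau(1-p)$ is small. Quasitraces are uniformly continuous on the self-adjoint part and additive on orthogonal elements. So $\tau(y)$ is as close as we wish to $\tau(pyp)$, for $y=a$, $b$, $a+b$. Since $\tau$ is additive on the type I algebra $C$, it follows that $\tau(a+b)=\tau(a)+\tau(b)$. This proves (3).

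Theorem \ref{MT1} follows, since matrix algebras have tracial rank zero.
\end{proof}

\begin{lem}\label{DICH}
Let $A$ be a unital simple \CA\ with strict comparison which is locally in $\cH$. Then $A$ has small projections, or $\rho_A(K_0(A))\cong\Z$.
\end{lem}

\begin{proof}
Passing to corners, we may assume that the approximating subalgebras contain $1_A$. Let $\cal P$ be the set of functions $\rho_A(p)$ on $T(A)$, where $p$ is a non-zero projection in $M_\infty(A)$. By strict comparison, $\cal P$ is the set of all strictly positive functions in $\rho_A(K_0(A))$.

We claim that for $f,f'\in\cal P$ there is $g\in\cal P$ such that
\begin{equation}\label{min}
g\le f'\qquad\text{and}\qquad f-g\in{\cal P}\cup\{0\}.
\end{equation}
Indeed, since $A$ is simple, we can represent $f$ and $f'$ by full projections $p,p'\in M_n(C)$ for one subalgebra $C\in\cH$. Let $z\in C$ be the central projection of the clopen set $\{\hat p\le\hat p'\}$, and put $g=\rho_A(zp+(1-z)p')$. If $z=1$, then $g=f$. Otherwise $f-g$ dominates a positive multiple of $\rho_A(1-z)$, which is strictly positive. This proves the claim.

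Suppose that $\cal P$ has a least element $f_0$. Then (\ref{min}) with $f'=f_0$ gives $f-f_0\in{\cal P}\cup\{0\}$ for all $f\in\cal P$. By repeated subtraction, $f$ is a multiple of $f_0$. Thus $\rho_A(K_0(A))=\Z f_0$.

Suppose that $\cal P$ has no least element. Given $f\in\cal P$, choose $f'\not\ge f$. Then $g\ne f$ in (\ref{min}), so both $g$ and $f-g$ lie in $\cal P$. By the claim, they have a common lower bound in $\cal P$, and it is at most $f/2$. Repeating this, and using strict comparison, we get small projections in $A$.
\end{proof}

\begin{lem}\label{ZERO}
Let $A$ be a stably projectionless classifiable \CA\ which is locally in $\cH$. Then $\rho_A=0$.
\end{lem}

\begin{proof}
Each element of $K_0(A)$ comes from some $\xi\in K_0(C)$, where $C\subset A$ is in $\cH$. Let $X$ be the spectrum of $C$, and let $n(x)\in\Z$ be the image of $\xi$ in $K_0(\pi_x(C))$. By continuity of $K$-theory, each $x$ has a compact neighborhood $V$ on which $\xi|_V=n(x)[e]$, where $e\in C_V$ is a projection which lifts a rank one projection. Since norms vary continuously, we may assume that $e$ is non-zero in every fibre over $V$. So the sign of $n$ is locally constant. Also, $\xi$ comes from the ideal of a relatively compact open set. Hence $X_+=\{n>0\}$ is compact and open.

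Let $\tau\ne0$ be a densely defined lower semicontinuous trace on $A$. It is faithful, and it is finite on the Pedersen ideal of $C$. For $f\in C_c(X)_+$ with support in the interior of $V$, the trace $\tau_f=\tau(f\,\cdot)$ on $C$ factors through $C_V$. Therefore
\begin{equation}\label{pair}
\tau_f(\xi)=n(x)\,\tau(fe),\qquad\text{and }\tau(fe)>0\text{ if }f\ne0.
\end{equation}
Suppose that $X_+\ne\emptyset$, and sum (\ref{pair}) over a partition of unity on $X_+$. We find that the component of $\xi$ in the direct summand $C_{X_+}$ is strictly positive on every $\tau$. This contradicts \ref{CL}(4). The same argument applies to $-\xi$, so $n=0$. Now sum (\ref{pair}) over a finite partition of unity on a compact set which supports $\xi$. This gives $\tau(\xi)=0$.
\end{proof}

\begin{NN}The proof of Theorem \ref{MT3}:\end{NN}
\begin{proof}
The class $\cH$ is closed under quotients and stabilization. So (2) implies (1), and (4) implies (1).

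Assume (1). Then $A$ is amenable, and it satisfies the UCT because this property passes to amenable algebras from locally approximating subalgebras \cite{D}. An infinite projection in $A\otimes\cK$ would give one in some algebra in $\cH$, which is impossible. So $A$ is not purely infinite. Being $\cZ$-stable and exact, it has a non-zero densely defined lower semicontinuous trace \cite{Ro}.

If $A$ is stably projectionless, Lemma \ref{ZERO} gives (a). Otherwise let $B$ be a non-zero unital corner of $A\otimes\cK$. It is $\cZ$-stable and has strict comparison. It is locally in $\cH$, because $\cH$ is closed under taking corners. By Lemma \ref{DICH}, either (b) holds or $B$ has small projections. In the latter case $TR(B)\le1$ by Lemma \ref{TR}, and (c) follows from \ref{CL}(1). Thus (1) implies (3).

Assume (3). In case (a), $A\otimes\cK$ is projectionless, and its cone of traces has a metrizable Choquet simplex as a base. By \ref{CL}(3), it is isomorphic to the stabilization of a twisted model from Theorem \ref{MOD}. The blocks of this model have spectra $X_j\times I$, of dimension at most five. So (2) holds.

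In cases (b) and (c), let $B$ be any non-zero unital corner of $A\otimes\cK$, with $B=A$ if $A$ is unital. It suffices to write $B$ as an inductive limit of generalized dimension drop algebras over finite complexes of dimension at most five. In case (c) this is Gong's reduction theorem \cite{G}.

In case (b) the cyclic group $\rho_B(K_0(B))$ contains the constant function $1$, so it consists of constants. Hence $K_0(B)=\Z\oplus G_0$ with $G_0=\ker\rho_B$, and $[1_B]=(n,g)$ for some $n\ge1$. Let $B_1$ be the unital model of Theorem \ref{MOD} for $G_0$, $K_1(B)$ and $T(B)$. By strict comparison, $(n,g)$ is the class of a projection $P\in M_k(B_1)$, and we may take $P$ from a finite stage. By \ref{CL}(2), $B\cong PM_k(B_1)P$. This algebra is an inductive limit of corners of the algebras $M_k(C(X_j)\otimes E_j)$. They are generalized dimension drop algebras over $X_j\times I$, with drops along $X_j\times\{0\}$ and $X_j\times\{1\}$. This proves (2), and also (4) when $A$ is unital.
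\end{proof}

\begin{thebibliography}{99}

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{CE} J. Castillejos and S. Evington, \emph{Nuclear dimension of simple stably projectionless $C^*$-algebras}, Anal. PDE {\bf 13} (2020).

\bibitem{D} M. Dadarlat, \emph{Some remarks on the universal coefficient theorem in $KK$-theory}, Math. Scand. {\bf 93} (2003).

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{EGLN} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{The classification of simple separable $KK$-contractible $C^*$-algebras with finite nuclear dimension}, J. Geom. Phys. {\bf 158} (2020).

\bibitem{EH} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \emph{Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.

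\bibitem{FL} X. Fu and H. Lin, \emph{Tracial approximation in simple $C^*$-algebras}, Canad. J. Math. {\bf 74} (2022).

\bibitem{G} G. Gong, \emph{On the classification of simple inductive limit $C^*$-algebras, I: The reduction theorem}, Doc. Math. {\bf 7} (2002).

\bibitem{GL} G. Gong and H. Lin, \emph{On classification of nonunital amenable simple $C^*$-algebras, IV: Stably projectionless $C^*$-algebras}, Ann. K-Theory {\bf 9} (2024).

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless $C^*$-algebra}, Amer. J. Math. {\bf 121} (1999).

\bibitem{Ln1} H. Lin, \emph{The tracial topological rank of $C^*$-algebras}, Proc. London Math. Soc. {\bf 83} (2001).

\bibitem{Ln2} H. Lin, \emph{Simple nuclear $C^*$-algebras of tracial topological rank one}, J. Funct. Anal. {\bf 251} (2007).

\bibitem{Ln3} H. Lin, \emph{Inductive limits of subhomogeneous $C^*$-algebras with Hausdorff spectrum}, arXiv preprint, 2008.

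\bibitem{Ln4} H. Lin, \emph{Locally AH-algebras}, Mem. Amer. Math. Soc. {\bf 235} (2015).

\bibitem{LN} H. Lin and Z. Niu, \emph{The range of a class of classifiable separable simple amenable $C^*$-algebras}, J. Funct. Anal. {\bf 260} (2011).

\bibitem{Li} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES {\bf 89} (1999).

\bibitem{M} J. Mygind, \emph{Classification of certain simple $C^*$-algebras with torsion in $K_1$}, Canad. J. Math. {\bf 53} (2001).

\bibitem{NW} P. W. Ng and W. Winter, \emph{A note on subhomogeneous $C^*$-algebras}, C. R. Math. Acad. Sci. Soc. R. Can. {\bf 28} (2006).

\bibitem{O} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint, 2026, github.com/openai/math.

\bibitem{Ro} M. R\o rdam, \emph{The stable and the real rank of $\cZ$-absorbing $C^*$-algebras}, Internat. J. Math. {\bf 15} (2004).

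\bibitem{Ros} J. Rosenberg, \emph{Continuous-trace algebras from the bundle theoretic point of view}, J. Austral. Math. Soc. Ser. A {\bf 47} (1989).

\bibitem{Th} H. Thiel, \emph{Ranks of operators and pureness of $C^*$-algebras}, arXiv:2610.06761.

\bibitem{Ts} K. Thomsen, \emph{Inductive limits of interval algebras: the tracial state space}, Amer. J. Math. {\bf 116} (1994).

\bibitem{W} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure $C^*$-algebras}, Invent. Math. {\bf 187} (2012).

\bibitem{WZ} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. {\bf 2} (2009).

\end{thebibliography}

\end{document}
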